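\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\pp}{\overline{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof for the Liquid Price of Anarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When bidders have budgets, the efficiency of an auction is commonly measured by its
\emph{Liquid Welfare}, in which the value each bidder receives is capped at her budget.
Azar, Feldman, Gravin, and Roytman studied simultaneous first and second price auctions with
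$n$ additive bidders and items that are divided into $h$ shares. They proved that the
\emph{Liquid Price of Anarchy} of mixed and Bayesian Nash equilibria is $O(1+n/h)$, and at
most $51.5$ when $h\ge n$.

We give a short, self-contained proof of their theorem, with the better bound $8+2n/h$, which
is at most $10$ when $h\ge n$. One argument covers both payment rules and both equilibrium
concepts. Each bidder deviates toward a convex combination of her optimal bundle and the bundle
she wins, on average, when her value exceeds her budget. The weights are chosen so that the
value she obtains above her budget cancels from the equilibrium inequality.
\end{abstract}

\section{Introduction}

A bidder in an auction may value the goods far above what she is able to pay. Social welfare
ignores this gap, and an auction that awards goods to the highest bids cannot be expected to
approximate it. The \emph{Liquid Welfare} of Dobzinski and Paes Leme~\cite{DL14} therefore counts
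the value of each bidder only up to her budget. The \emph{Liquid Price of Anarchy} (LPoA) is the
largest factor by which the Liquid Welfare of an equilibrium can fall short of the optimum.

Azar, Feldman, Gravin, and Roytman~\cite{AFGR15} bounded the LPoA of simultaneous item auctions
with additive bidders, in a model where every item consists of $h$ identical shares. Their bound
concerns randomized equilibria, and the cap is applied \emph{ex post}: a bidder with budget $B$
and random value $V$ contributes $\E[\min\{V,B\}]$. This is the source of the difficulty.
The usual deviation arguments show that $\E[V]$ is large. However, most of $\E[V]$ may come from
a rare event in which $V$ is much larger than $B$, and such an event adds almost nothing to the
Liquid Welfare. The proof in~\cite{AFGR15} deals with this by estimating the uncapped value of a
selected set of bidders twice, once from below and once from above.

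In this paper we ask: \emph{can the Liquid Price of Anarchy be bounded without estimating the
uncapped value at all?}

\subsection*{Our Contributions}

We show that it can, and obtain the main theorem of~\cite{AFGR15} with a smaller constant.

\medskip
\noindent\textbf{Main theorem:} With $n$ additive bidders and $h$ shares per item, every mixed or
Bayesian Nash equilibrium of a simultaneous first or second price auction has Liquid Welfare at
least $\opt/(8+2n/h)$.
\medskip

\noindent We make three comments on the statement.
\begin{enumerate}
\setlength{\itemsep}{1pt}
\item It contains Theorems 1, 5, and 6 of~\cite{AFGR15}, and replaces their constant $51.5$ for
$h\ge n$ by $10$. As in that paper, second price auctions are analyzed under the no over-bidding
and no over-budgeting assumptions.
\item The order of growth is optimal, by the $\Omega(n/h)$ lower bound
of~\cite[Theorem 4]{AFGR15}.
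\item The proof also applies to the two variants of the model considered in~\cite{AFGR15}, namely
discretized bids and the clearing house format (Section~\ref{sec:ext}).
\end{enumerate}

\subsection*{Our Techniques}

Price every item at about twice the expected sum of the winning bids on its shares. By Markov's
inequality, a bidder who offers these prices $\pp$ for a fractional bundle $z$ wins at least half
of it in expectation. It remains to choose $z$.

Let $v$ be the bidder's vector of values, $B$ her budget, and $x$ and $y$ her equilibrium and
optimal bundles. Let $Q$ be the probability that $v\cdot x>B$. If $Q>1/2$, she already contributes
half of her budget to the Liquid Welfare. Otherwise we take
\[
z \;=\; 2Q\,\E[\,x\mid v\cdot x>B\,] \;+\; (1-2Q)\,\E[y].
\]
This is a convex combination of bundles, so it never asks for more than the supply of an item.
Winning half of the first term restores all the value that the bidder draws from the event
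$v\cdot x>B$, however large that value is. Write $\LW_i$ and $\opt_i$ for her contributions to the
equilibrium and optimal Liquid Welfare. If she can afford to bid for $z$, then
\[
\opt_i-2\,\LW_i+2\,\E[v\cdot x] \;\le\; v\cdot z \;\le\; \pp\cdot z+2\,\E[v\cdot x].
\]
The left inequality comes from the definition of $z$, the right one from the equilibrium
condition, and the uncapped value cancels. If she cannot afford the bids, then their total exceeds
$B\ge\opt_i$. In both cases her loss is charged to prices, and summing over the bidders finishes
the proof.

Several ingredients are due to~\cite{AFGR15}: bidding scaled expected prices on random shares,
setting aside the bidders who often reach their budget or cannot afford to deviate, and
``boosting,'' in which a bidder asks for a multiple of her equilibrium allocation. We prove
everything that we use. The new step is to boost only the part of the allocation that is won when
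the value exceeds the budget, and to mix it with the optimum in the same bundle. As a result, one
deviation replaces the four used in~\cite{AFGR15}. We need no linear program, no separation of
integral and fractional parts, and no special treatment of the items that a bidder wins too often
to boost. Their upper bound on the uncapped value \cite[Lemma 3.2]{AFGR15} and the final balancing
of parameters also disappear.

\subsection*{Related Work}

Without budgets, the Price of Anarchy of simultaneous item auctions was first studied by
Christodoulou, Kov\'acs, and Schapira~\cite{CKS08}. Feldman, Fu, Gravin, and Lucier~\cite{FFGL13}
obtained constant bounds for subadditive bidders through deviations that depend on the
distribution of equilibrium prices, as ours does. Syrgkanis and Tardos~\cite{ST13} allowed budgets,
and compared the uncapped welfare at equilibrium with the optimal Liquid Welfare.

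For pure equilibria with deterministic tie-breaking, the LPoA is $2$ for fractionally-subadditive
bidders~\cite{AFGR15}, and Voudouris~\cite{V20} extended this to subadditive bidders. These proofs
are short, and like ours they distinguish bidders by whether their value exceeds their budget.
There the outcome is deterministic, so the difficulty described above does not arise.

Another line of work caps values \emph{ex ante}, crediting a bidder with $\min\{\E[V],B\}$.
Caragiannis and Voudouris~\cite{CV14} used this measure for the proportional allocation mechanism.
Colini-Baldeschi et al.~\cite{CKKLST25} and Kroll, Sch\"afer, and Tsikiridis~\cite{KST26} proved
tight ex-ante bounds for coarse correlated equilibria of simultaneous auctions, with budgets
enforced in expectation. Ex-ante bounds do not imply ex-post ones: they are constant even for
indivisible items, where the ex-post ratio can be $\Omega(n)$~\cite{AFGR15}. The closest work to
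ours thus remains that of Azar et al., whose proof is the only earlier one we know for the theorem
considered here.

\section{Model and Preliminaries}
\label{sec:prelim}

There are $n$ bidders and $m$ items. The \emph{type} $t_i=(v_i,B_i)$ of bidder $i$ consists of a
vector of item values $v_i\in\R_{\ge0}^m$ and a budget $B_i\ge0$. Types are drawn independently
across bidders from commonly known distributions. The values and the budget of a single bidder may
be correlated. A \emph{bundle} is a vector $z\in[0,1]^m$ that specifies a fraction of every item,
and bidder $i$ values it at $v_i\cdot z=\sum_j v_{ij}z_j$.

\paragraph{Share model:}
Every item $j$ consists of $h$ shares, each worth $v_{ij}/h$ to bidder $i$. She places a bid
$b_{ij}^\ell\ge0$ on each share $\ell$ of each item $j$, and each share goes to a highest bidder.
Ties on a share are resolved by an arbitrary rule that depends on the bids for that share and
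possibly on random coins, tossed independently of the types and bids. The winner pays her own bid
in a \emph{first price} auction, and the highest competing bid in a \emph{second price} auction.
We write $x_i$ for the bundle won by bidder $i$. Her utility $u_i$ is $v_i\cdot x_i$ minus her total
payment if this payment is at most $B_i$, and is $-\infty$ otherwise.

In second price auctions, and only there, bids are required to satisfy
\[
b_{ij}^\ell\le \frac{v_{ij}}{h}\ \text{ for all } j,\ell \quad(\textit{no over-bidding}),
\qquad\quad
\sum_{j,\ell} b_{ij}^\ell\le B_i \quad(\textit{no over-budgeting}).
\]
Our deviation obeys both conditions, so it does not matter whether they are imposed on deviations
as well.

\begin{defn}[Equilibrium]
A strategy maps each type of a bidder to a distribution over bid vectors. A profile of strategies
is a Bayesian Nash equilibrium if no type of any bidder can increase her expected utility by
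bidding differently. A mixed Nash equilibrium is the special case in which the types are
deterministic.
\end{defn}

\begin{defn}[Liquid Welfare]
The Liquid Welfare of an equilibrium and the optimal Liquid Welfare are
\[
\LW=\sum_i\E\big[\min\{v_i\cdot x_i,B_i\}\big]
\qquad\text{and}\qquad
\opt=\sum_i\E\big[\min\{v_i\cdot y_i,B_i\}\big],
\]
where, for each profile of types, the bundles $y_1,\dots,y_n$ maximize
$\sum_i\min\{v_i\cdot y_i,B_i\}$ subject to $\sum_i y_{ij}\le1$ for every item $j$.
Expectations are over types, bids, and tie-breaking.
\end{defn}

We allow the optimum to divide items arbitrarily. Restricting it to whole shares or whole items
can only decrease $\opt$, so our bound holds for those benchmarks too.

\begin{defn}[Liquid Price of Anarchy]
The LPoA is the supremum of $\opt/\LW$ over all equilibria.
\end{defn}

\section{Main Result (Liquid Price of Anarchy)}
\label{sec:main}

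\begin{thm}
\label{thm:main}
Consider $n$ additive bidders with budgets, and items with $h\ge1$ shares each. Let the shares be
sold by simultaneous first price auctions, or by simultaneous second price auctions with no
over-bidding and no over-budgeting. Then every mixed or Bayesian Nash equilibrium satisfies
\[
\opt\le\Big(8+\frac{2n}{h}\Big)\LW .
\]
In particular, the LPoA is at most $10$ when $h\ge n$.
\end{thm}

Fix an equilibrium. We may assume that $\LW$ is finite. Let $W_j=\sum_{\ell}\max_i b_{ij}^\ell$ be
the sum of the winning bids on the shares of item $j$.

\begin{observation}
\label{obs:bids}
The winning bids satisfy $\sum_j\E[W_j]\le\LW$.
\end{observation}
\begin{proof}
It suffices to show that, almost surely, the winning bids of each bidder $i$ add up to at most
$\min\{v_i\cdot x_i,B_i\}$. In a second price auction this follows from the two assumptions on
bids. In a first price auction the sum is her payment. It is almost surely at most $B_i$, since
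otherwise her expected utility would be $-\infty$ and she would prefer to bid zero. Moreover, she
almost surely wins no share with a bid above its value. Otherwise, replacing all her bids above
value by zero would strictly increase her expected utility, because it removes her losses, does not
raise her payment, and does not affect the other shares.
\end{proof}

Choose any numbers $\pp_j>2\,\E[W_j]$, which we call \emph{prices}, and let
$\pp=(\pp_1,\dots,\pp_m)$ and $P=\sum_j\pp_j$. In the next two statements we fix a bidder $i$ and
her type $t_i$, and write $\E_i$ for expectation conditioned on $t_i$. We first record what the
equilibrium condition says about a bundle that she can afford. The term $P/h$ pays for rounding up
to whole shares.

\begin{claim}
\label{cl:deviation}
If a bundle $z\in[0,1]^m$ satisfies $\pp\cdot z+P/h\le B_i$, then
$v_i\cdot z\le \pp\cdot z+2\,\E_i[v_i\cdot x_i]$.
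\end{claim}
\begin{proof}
Consider the following deviation. For each item $j$ with $v_{ij}\ge\pp_j$, the bidder picks
$\lceil hz_j\rceil$ of its shares uniformly at random and bids $\pp_j/h$ on each of them. She bids
zero on all other shares. No bid exceeds her value for the share, and the bids add up to at most
$\sum_j(hz_j+1)\pp_j/h=\pp\cdot z+P/h\le B_i$.

Let $D_j$ be the number of shares of item $j$ on which some other bidder bids at least $\pp_j/h$.
In equilibrium play we have $D_j\,\pp_j/h\le W_j$, and hence $\E[D_j]\le h/2$. The bids of the
others are independent of $t_i$, so also $\E_i[D_j]\le h/2$. The deviating bidder wins every share
she picked that is not among these $D_j$. Thus, if $v_{ij}\ge\pp_j$, she wins in expectation at
least
\[
\lceil hz_j\rceil\Big(1-\frac{\E_i[D_j]}{h}\Big)\ge\frac{hz_j}{2}
\]
of the shares she picked, and gains at least $(v_{ij}-\pp_j)/h\ge0$ from each. Shares won with a
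zero bid cost nothing. Since the deviation is not profitable,
\[
\E_i[v_i\cdot x_i]\;\ge\;\E_i[u_i]\;\ge\;\frac12\sum_{j:\,v_{ij}\ge\pp_j}(v_{ij}-\pp_j)z_j
\;\ge\;\frac12\,(v_i-\pp)\cdot z. \qedhere
\]
\end{proof}

We now choose the bundle. Let $\LW_i=\E_i[\min\{v_i\cdot x_i,B_i\}]$ and
$\opt_i=\E_i[\min\{v_i\cdot y_i,B_i\}]$. Note that $\opt_i\le B_i$ and
$\opt_i\le v_i\cdot\E_i[y_i]$.

\begin{lem}[Mixture deviation]
\label{lem:mixture}
For every bidder $i$ and type $t_i$,
\[
\opt_i\le 2\,\LW_i+\pp\cdot\E_i[2x_i+y_i]+\frac Ph .
\]
\end{lem}
\begin{proof}
Let $A$ be the event that $v_i\cdot x_i>B_i$, and let $Q=\E_i[\one_A]$ be its probability. If
$Q>1/2$, then $\opt_i\le B_i\le2\,\LW_i$ and we are done. Otherwise, put
\[
z=2\,\E_i[x_i\one_A]+(1-2Q)\,\E_i[y_i].
\]
Every coordinate of $z$ lies between $0$ and $2Q+(1-2Q)=1$, so $z$ is a bundle. Since
$z\le\E_i[2x_i+y_i]$ coordinatewise, it is enough to prove that
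\begin{equation}
\label{eq:goal}
\opt_i\le2\,\LW_i+\pp\cdot z+\frac Ph .
\end{equation}
If $\pp\cdot z+P/h>B_i$, this follows from $\opt_i\le B_i$. If not, Claim~\ref{cl:deviation}
applies and gives
\begin{align*}
\pp\cdot z+2\,\E_i[v_i\cdot x_i]\;\ge\; v_i\cdot z
&\;\ge\;2\,\E_i[(v_i\cdot x_i)\one_A]+(1-2Q)\,\opt_i\\
&\;\ge\;2\,\E_i[(v_i\cdot x_i-B_i)\one_A]+\opt_i\\
&\;=\;2\,\E_i[v_i\cdot x_i]-2\,\LW_i+\opt_i .
\end{align*}
The first line uses $v_i\cdot\E_i[y_i]\ge\opt_i$, the second uses $\opt_i\le B_i$, and the third
uses the identity $(v_i\cdot x_i-B_i)\one_A=v_i\cdot x_i-\min\{v_i\cdot x_i,B_i\}$. Canceling the
finite term $2\,\E_i[v_i\cdot x_i]$ proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Average Lemma~\ref{lem:mixture} over $t_i$ and sum over $i$. As $\sum_i x_{ij}\le1$ and
$\sum_i y_{ij}\le1$ for every item $j$, we obtain
\begin{equation}
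\label{eq:sum}
\opt\le2\,\LW+\Big(3+\frac nh\Big)P .
\end{equation}
Now let each $\pp_j$ decrease to $2\,\E[W_j]$. By Observation~\ref{obs:bids}, the limit of $P$ is
at most $2\,\LW$, and so $\opt\le(8+2n/h)\,\LW$.
\end{proof}

\section{Extensions}
\label{sec:ext}

To guarantee that equilibria exist, Azar et al.~\cite{AFGR15} restrict bids to multiples of a
sufficiently small $\eps>0$. The effect of this restriction can be made explicit.

\begin{rem}[Discretized bids]
If all bids must be multiples of $\eps$, then every equilibrium satisfies
\[
\opt\le\Big(8+\frac{2n}{h}\Big)\LW+(3h+n)\,m\,\eps .
\]
For a fixed instance with $\opt>0$, the resulting bound on the LPoA tends to $8+2n/h$ as
$\eps\to0$. As soon as $\eps\le\opt/(2m(3h+n))$ it is at most $16+4n/h$, and hence at most $20$
when $h\ge n$.
\end{rem}
\begin{proof}
Let $\pp_j$ be the smallest multiple of $h\eps$ that is strictly larger than $2\,\E[W_j]$. Then all
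the deviations in Section~\ref{sec:main} use legal bids, so~\eqref{eq:sum} holds, and
$P\le2\,\LW+mh\eps$ by Observation~\ref{obs:bids}.
\end{proof}

Some condition on $\eps$ is necessary. If all values are below $\eps$ and ties favor a bidder who
values nothing, then bidding zero everywhere is an equilibrium with $\LW=0$.

In the \emph{clearing house} format of~\cite{AFGR15}, each bidder requests a number of shares of
each item and names one price per share for that item. The requests for an item are served from
the highest price down until its $h$ shares run out, with the last one possibly served in part.
Ties are resolved separately for each item, and bidders pay the price they named for every share
they receive.

\begin{rem}[Clearing house]
The bound of Theorem~\ref{thm:main} holds in the clearing house format.
\end{rem}
\begin{proof}
Let $W_j$ be the total payment for item $j$. Observation~\ref{obs:bids} holds as before, with the
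bidder withdrawing every request whose price exceeds her value per share. In
Claim~\ref{cl:deviation}, she requests $k_j=\lceil hz_j\rceil$ shares at price $\pp_j/h$ from each
item $j$ with $v_{ij}\ge\pp_j$. Let $D_j$ be the number of shares of item $j$ that the others
request at prices of at least $\pp_j/h$, capped at $h$. In equilibrium play at least $D_j$ shares
are sold at such prices, so again $D_j\,\pp_j/h\le W_j$. The deviating bidder receives at least
$\min\{k_j,h-D_j\}\ge k_j(1-D_j/h)$ shares, which is the estimate used in the claim. The rest of
the proof is unchanged.
\end{proof}

\end{document}
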